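\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Cycles on Moduli of Curves with Linear Series]
{Cycles on Moduli Spaces of Curves with Linear Series and Their Push-Forwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\m}{\mathcal{M}}
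\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\sgrd}{\mathcal{G}^r_d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
Let $\eta\colon\sgrd\to\m_{g,1}$ be the moduli space of pointed curves with a linear series. When the Brill--Noether number $\rho$ is zero, Khosla computed $\eta_*$ on three divisor classes. For any fixed $\rho\ge0$ and any fixed codimension, we determine $\eta_*$ on the cohomology classes of all cycles once $g$ is large, uniformly in $r$. The main point is an analogue of Mumford's conjecture: away from a locus of high codimension in moduli, $\sgrd$ is smooth, and its pure cohomology in low degree is a polynomial ring on tautological classes.
\end{abstract}

\maketitle

\section{Introduction}

Many interesting cycles on the moduli space of curves come from projective geometry. One imposes a condition on triples $(C,L,V)$, where $L$ is a line bundle of degree $d$ and $V\subset H^0(L)$ has dimension $r+1$. This gives a cycle on the space $\sgrd$ of such triples, which is then pushed forward by the map $\eta$ that remembers only the curve. To carry this out one should know which classes $\sgrd$ has, and where $\eta$ sends them. For $\m_g$ itself the first question is answered by the theorem of Madsen and Weiss \cite{MW}: in any fixed degree and for large $g$, the cohomology is a polynomial ring on the kappa classes.

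Khosla \cite{Kh,Kh2} considered the case
\[
\rho=g-(r+1)(g-d+r)=0,
\]
in which $\eta$ is generically finite. He computed the push-forwards of three divisor classes $\alpha,\beta,\gamma$, and deduced that the slope conjecture fails in genus $21$. His theorem leaves open what other classes there are, and what happens in higher codimension.

Our main result, Theorem \ref{main}, answers both questions over smooth curves of large genus. Fix $\rho\ge0$ and $k$. After a locus of codimension greater than $k$ is removed from moduli, $\sgrd$ is smooth and irreducible, and the class of \emph{every} cycle of codimension at most $k$ is a unique polynomial in certain tautological classes. A closed formula gives the push-forward of any such polynomial. The bound on $g$ does not depend on $r$.

As a statement about virtual classes, the closed formula follows from standard methods; see \cite{PRZ,BMP} for related computations on compactified Jacobians. What we add is that it computes the actual push-forward, and computes it on all cycles. When $\rho>2k$ and $d\le g$, the description of the cohomology follows from the Lefschetz theorem of Fulton--Lazarsfeld \cite{FL} and Debarre \cite{Deb}, applied to the fibers of $\eta$. That argument says nothing when the fibers are finite. For $r=1$ the question is close to the Picard rank conjecture and to homological stability for Hurwitz spaces, on which see Deopurkar--Patel \cite{DP}, Mullane \cite{Mu}, Landesman--Levy \cite{LL} and Wen \cite{Wen}. We do not use those results.

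The idea of the proof is to manufacture large fibers. A ramphoid cusp $y^2=x^5$ can be imposed at a given point of a given curve in a one-parameter family of ways. Thus curves with $m$ ramphoid cusps and fixed normalization carry a family of linear series of dimension $\rho+m$, to which a Lefschetz theorem applies. This is a counterpart of the excess over Weierstrass tails of genus two in \cite{Kh}. Harer stability and the positivity of $\psi$ then show that such curves detect all pure cohomology of low degree.

The result has limits. We do not compute boundary coefficients, as Khosla does for divisors, and we do not make the bound on $g$ explicit. In codimension two or more, arbitrary cycles are treated only up to homological equivalence.

Section \ref{sec:app} gives two applications, and Section \ref{sec:moduli} states the theorem. In Section \ref{sec:fam} we introduce the special families, state a series of lemmas about them, and derive the theorem. The lemmas are proved in Section \ref{sec:proofs}.

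\begin{notation}
We work over $\C$. Chow groups and cohomology have rational coefficients. The \emph{pure} part of $H^j$ of a smooth stack is its lowest weight part $W_jH^j$, which contains all cycle classes. We put $s=g-d+r$, so that $\rho=g-(r+1)s$.
\end{notation}

\section{Generalized Brill--Noether Cycles}\label{sec:app}

In this section $\rho=0$, $r\ge1$ and $s\ge2$. The open set $\m^\circ\subset\m_{g,1}$ and the polynomial ring $R$ are those of Section \ref{sec:moduli}.

A degeneracy locus in $\sgrd$, such as the locus of curves lying on a quadric, has a tautological class if it has the expected dimension. Porteous's formula gives no information about its individual components, or about components of excess dimension. The next statement covers these too.

\begin{cor}
Let $g$ be large with respect to $k$, and let $Z\subset\sgrd$ be any subvariety of dimension $3g-2-k$. There is a unique $T\in R^k$ with $[Z]=T$ in $H^{2k}(\sgrd(\m^\circ))$. The class $\eta_*[Z]\in H^{2k}(\m_{g,1})$ is obtained from $T$ by formulas \eqref{eq:push} and \eqref{eq:wick}.
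\end{cor}

\begin{proof}
Apply Theorem \ref{main}. Restriction to $\m^\circ$ does not change $H^{2k}(\m_{g,1})$.
\end{proof}

For example, in large genus the cycles of codimension one and two on $\sgrd(\m^\circ)$ span spaces of dimension exactly $5$ and $20$ in cohomology.

\begin{cor}
For large $g$, the divisor class group of Khosla's partial compactification of $\sgrd$ is spanned by $\alpha,\beta,\gamma,\lambda,\psi$, by divisors lying over the boundary, and by divisors contracted by $\eta$.
\end{cor}

\begin{proof}
By Theorem \ref{main} with $k=1$, the smooth stack $\sgrd(\m^\circ)$ has $W_1H^1=0$. Its rational Picard group therefore embeds in $W_2H^2$, which is spanned by the five classes listed.
\end{proof}

\section{Moduli of Curves with Linear Series}\label{sec:moduli}

\begin{defn}
Let $\epsilon\colon\sP\to\m_{g,1}$ be the universal Picard variety of degree $d$. Write $\pi$ for the universal curve over it, $\omega$ for the relative dualizing sheaf, and $\sL$ for the universal line bundle, trivialized along the marked point $p$. Let $\eta\colon\sgrd\to\m_{g,1}$ be the stack of linear series with its usual determinantal structure, and $\sV$ its universal bundle of rank $r+1$. Put
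\[
\kappa_{a,b}=\pi_*\bigl(c_1(\sL)^ac_1(\omega)^b\bigr),\qquad c_i=c_i(\sV).
\]
Khosla's classes are $\alpha=\kappa_{2,0}$, $\beta=\kappa_{1,1}$ and $\gamma=c_1$, while $\kappa_{0,2}=12\lambda$. Let $R$ be the polynomial ring, graded by codimension, on the symbols
\[
\psi,\qquad \kappa_{a,b}\quad(a+b\ge2),\qquad c_i\quad(1\le i\le\min(r+1,s)).
\]
\end{defn}

\begin{rmk}\label{rmk:CM}
Consider the moduli space of surfaces of genus $h$ with $n\ge1$ boundary circles, carrying a line bundle of given degree trivialized on the boundary. Cohen and Madsen \cite{CM} proved that its cohomology is the polynomial ring on the $\kappa_{a,b}$ with $a+b\ge2$, in a range of degrees that grows with $h$. They also proved that sewing on a fixed surface is an isomorphism in this range, as long as some boundary remains. See also \cite{ERW}. It follows that $H^*(\sP)=\Q[\psi,\kappa_{a,b}]$ in such a range.
\end{rmk}

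\begin{thm}\label{main}
Fix integers $k,\rho\ge0$. There is a $g_0$ with the following property. Let $g\ge g_0$, $r\ge1$ and $s\ge2$ satisfy $g-(r+1)s=\rho$. Then there is an open set $\m^\circ\subset\m_{g,1}$, whose complement has codimension greater than $k$, such that the following hold for $X^\circ=\sgrd(\m^\circ)=\eta^{-1}(\m^\circ)$.
\begin{enumerate}
\item The stack $X^\circ$ is smooth and irreducible of dimension $3g-2+\rho$.
\item For $i\le k$ the map $R^i\to W_{2i}H^{2i}(X^\circ)$ is an isomorphism, and $W_{2i-1}H^{2i-1}(X^\circ)=0$.
\item Let $f$ be a symmetric polynomial in the Chern roots $x_0,\dots,x_r$ of $\sV^\vee$, and let $y$ be a polynomial in $\psi$ and the $\kappa_{a,b}$. In the Chow ring of $\m^\circ$,
\begin{equation}\label{eq:push}
\eta_*(fy)=\frac{1}{(r+1)!}\,[x_0^{-1}\dotsm x_r^{-1}]\;
f\prod_{i\ne j}(x_i-x_j)\;\epsilon_*\Bigl(y\prod_{i}\Xi(x_i)\Bigr),
\end{equation}
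where $B_b$ are the Bernoulli numbers, with $B_1=-\frac12$, and
\[
\Xi(x)=x^{g-1-d}\exp\sum_{a+b\ge2}\frac{(a+b-2)!\,B_b}{a!\,b!}\,\kappa_{a,b}\,(-x)^{1-a-b}.
\]
Moreover, $\epsilon_*\prod_{i=1}^n(\kappa_{a_i,b_i}/a_i!)$ is the coefficient of $t_1^{a_1}\dotsm t_n^{a_n}$ in
\begin{equation}\label{eq:wick}
\frac1{2^gg!}\,\mathrm{pr}_*\Bigl[\prod_{i}\omega_i^{b_i}e^{dt_i(\Delta_{0i}+\psi)}
\Bigl(\sum_{i,j}t_it_j(\Delta_{ij}-\Delta_{0i}-\Delta_{0j}-\psi)\Bigr)^{g}\Bigr].
\end{equation}
Here $\mathrm{pr}$ is the projection from the $n$-th fiber power of the universal curve, $\omega_i$ and $\Delta_{ij}$ are its cotangent and diagonal classes, the index $0$ refers to $p$, and $\Delta_{ii}=-\omega_i$.
\end{enumerate}
\end{thm}

\section{Special Families of Curves}\label{sec:fam}

We first extend $\sgrd$ over curves having one component of large genus. In Section \ref{sec:comp} we describe its cohomology over curves with many ramphoid cusps. In Section \ref{sec:pull} we show how to return from these curves to the whole moduli space.

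\subsection{Definitions of Families}

\begin{defn}
An \emph{$N$-relation} on a smooth curve $C$ of genus $h$ consists of an effective divisor $D$ of degree $N$, line bundles with $L_1\otimes L_2\cong K_C(D)$ and $h^0(L_1)h^0(L_2)\ge h-N$, and a nonzero tensor
\[
\xi=\sum v_i\otimes u_i\in H^0(L_1)\otimes H^0(L_2)
\]
vanishing to order two on the diagonal. In a local trivialization this means $\sum v_iu_i=\sum v_i'u_i=0$. Enlarging $D$ turns an $N$-relation into an $N'$-relation for any $N'>N$.
\end{defn}

For $D=0$ these are elements of the kernel of the Gaussian map of Arbarello and Cornalba \cite{AC}.

\begin{defn}
Fix an integer $e$. The \emph{core} of a pointed curve is the component containing the first marked point $p$. We write $C_0$ for its normalization and $\delta$ for its $\delta$-invariant. Let $\sN_{g,n}\subset\mb_{g,n}$ be the open set where the core has arithmetic genus at least $g-e$. Let $\sU\supset\sN_{g,1}$ be defined in the same way, except that the core may have singularities $y^2=x^a$ with $a\le5$, away from the other components. For large $g$ this is a smooth, non-separated Deligne--Mumford stack.
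\end{defn}

\begin{defn}\label{def:J}
Let $J'\to\sU$ be Esteves's space \cite{Es} of torsion-free rank-one sheaves $\sF$ with $\chi(\sF)=0$ that are $p$-quasistable for the trivial polarization. It is proper over $\sU$, and smooth because the singularities are planar \cite{FGS}. We use the sheaf $\sL=\sF\otimes\omega^{-1}((d+g-1)p)$ of degree $d$, normalized along $p$.

Fix $\mu\gg0$ and put $\sT=R^1\pi_*\sL(\mu p)$, which is supported over reducible curves. Let $\Jb\to J'$ be the functorial principalization \cite{Wl} of the zeroth Fitting ideal of $\sT$. Then $\Jb$ is smooth, and $E=\pi_*\sL(\mu p)$ is a vector bundle on $\Jb$. Put $A=\Gr(r+1,E)$, and let $X\subset A$ be the zero locus of
\[
\sV\longrightarrow\sL(\mu p)|_{\mu p}.
\]
The map $X\to\sU$ is proper, and over $\m_{g,1}$ it is $\eta$. Since $\mu$ is large, $H^*(A)=H^*(\Jb)[c_1,\dots,c_{r+1}]$ in the degrees that concern us.
\end{defn}

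\begin{defn}\label{def:W}
Let $\sW_m$ be the stack of curves in $\sU$ with $m$ marked ramphoid cusps. The map $\sW_m\to\sU$ is unramified of codimension $4m$. Normalizing the marked cusps gives a curve of genus $g-2m$ with smooth points $p_1,\dots,p_m$, which we call the \emph{backbone}. The cusp at $p_i$ is recovered from a subalgebra
\[
\sO_c=\C+\C(z^2+cz^3)+z^4\C[[z]],\qquad c\in\C,
\]
so $\sW_m$ is an $\Aff^m$-bundle over the stack of backbones.

Let $Q$ be the threefold of planes $U\subset\C[z]/z^4$ that meet $\langle z^2,z^3\rangle$, and let $I\subset Q\times\Aff^1$ consist of the pairs $(U,c)$ with $\sO_cU=U$. Then $I$ is the product of $\Aff^1$ and a quadric cone, so it is a rational homology manifold. According as the orders of vanishing in $U$ are $(0,2)$, $(1,3)$ or $(2,3)$, we get a decomposition
\[
I=Q^\circ\sqcup(\ell^\circ\times\Aff^1)\sqcup(\mathrm{pt}\times\Aff^1),
\]
where $Q^\circ\cong\Aff^3$ is open in $Q$ and $\ell=\ell^\circ\sqcup\mathrm{pt}$ is a line in $Q$. Each torsion-free rank-one sheaf on the cuspidal curve is uniquely the subsheaf, of a sheaf on the backbone, whose sections have their jets at the $p_i$ in such planes $U_i$. Hence $\Jb_{\sW_m}$ is homeomorphic to an $I^m$-bundle over the space $\Jb$ of the backbones. Here and below a subscript denotes pull-back.
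\end{defn}

\begin{defn}
Consider a curve of genus $h$ with a holomorphic disc in the smooth part of its core, away from the marked points. \emph{Sewing} replaces this disc by a fixed piece of genus $g-h$. If there is a sheaf, we suppose it trivialized over the disc and extend it trivially. The piece will be either smooth, or the \emph{pinched disc}, a disc with ramphoid cusps at $m$ fixed points.
\end{defn}

\subsection{Computations on the Special Families}\label{sec:comp}

\begin{lemma}\label{lem:general}
If $h$ is large with respect to $N$, a general pointed curve $(C,o)$ of genus $h$ has no $N$-relation with $D=No$.
\end{lemma}

\begin{lemma}\label{lem:codim}
If $g$ is large with respect to $N$ and $c$, the curves with an $N$-relation have codimension greater than $c$ in $\m_g$.
\end{lemma}

Given $c$, put $N=2(e+c)+\rho$. Let $\sU^\circ\subset\sU$ be the complement of the closure of the locus where $\delta>c$ or $C_0$ has an $N$-relation. By Lemma \ref{lem:codim}, what we have removed has codimension greater than $c$ for large $g$. An open set $\sW\subset\sW_m$ is \emph{admissible} if it maps into $\sU^\circ$ and is the full preimage of an open set of backbones.

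\begin{lemma}\label{lem:local}
Let $b\in\Jb$ lie over $(C,\sL)$. Let $\Sigma$ be the union of the singular points and the components other than the core, and let $L_0$ be the pull-back of $\sL$ to $C_0$ modulo torsion.
\begin{enumerate}
\item The modification $\Jb\to J'$ depends only on the germ of $(C,\sL)$ along the components other than the core. Operations performed away from these components, such as sewing, lift canonically to $\Jb$.
\item The fiber $E_b$ consists of the sections of $L_0(\mu p)$ whose germs over $\Sigma$ lie in a certain subspace $U_b$. Operations performed away from $\Sigma$ do not change $U_b$.
\item There are a line bundle $L'\subset L_0$ and an effective divisor $D$ of degree at most $2(g-g(C_0))$ with $H^0(L'(\mu p-D))\subset E_b\subset H^0(L'(\mu p))$.
\end{enumerate}
\end{lemma}

We stratify $\Jb$ by the discrete type of $(C,\sL)$, that is, by the dual graph, the singularities, the multidegree and the local types of $\sL$. We refine this stratification by iterated singular loci.

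\begin{lemma}\label{lem:trans}
Over $\sU^\circ$, the section defining $X$ is transverse to zero over every stratum of $\Jb$. The same holds over the backbones of an admissible $\sW$, if $V$ is required to have its jets at $p_i$ in a plane $U_i$, and $U_i$ ranges over any bundle of smooth varieties mapping to $Q$ that is invariant under changes of coordinate and trivialization.
\end{lemma}

\begin{lemma}\label{lem:lef}
Suppose $s\ge r$ and $m\le r(s-1)$, and let $\sW\subset\sW_m$ be admissible.
\begin{enumerate}
\item There is an $m_0$, depending only on $k$ and $e$, such that $H^j(A_\sW,X_\sW)=0$ for $j\le2k+1$ if $m\ge m_0$.
\item If all the backbones are smooth and $m\ge2k+1$, the same vanishing holds for the open parts where $\sL$ is invertible.
\end{enumerate}
\end{lemma}

\subsection{Pull-Back Maps on Cohomology}\label{sec:pull}

\begin{lemma}\label{lem:stab}
Let $h$ be large with respect to $e$ and $j$, and let $g\ge h$. Sewing in a smooth piece induces an isomorphism on $H^j$ between $\sN_{g,n}$ and the space of curves in $\sN_{h,n}$ with a disc. The same holds for $\Jb$, with any number of extra marked points on the core. For $\Jb$ the piece may also be the pinched disc.
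\end{lemma}

Let $q_1,q_2\colon\Jb_{\sW_{2m}}\to\Jb_{\sW_m}$ retain the first $m$ markings and the last $m$ markings, respectively.

\begin{lemma}\label{lem:descent}
Let $g$ be large with respect to $e,j,m$. A class $w\in H^j(\Jb_{\sW_m})$ with $q_1^*w=q_2^*w$ is the pull-back of a unique class on $\Jb$.
\end{lemma}

We use the following theorem of Keel \cite[Theorem 0.4]{Ke}. The class $\psi=\psi_1$ on $\mb_{g,n}$ is nef, and it is big on every subvariety that meets $\m_{g,n}$. In positive characteristic it is semiample.

\begin{lemma}\label{lem:psi}
\leavevmode
\begin{enumerate}
\item For $i\le e$, the class in $H_{2i}(\mb_{g,n})$ dual to $\psi^{3g-3+n-i}$ comes from $H_{2i}(\sN_{g,n})$.
\item Let $f\colon\widetilde X\to\mb_{g,1}$, with $\widetilde X$ smooth and projective of pure dimension $3g-2+\rho$. Suppose that the fibers over an open set $\m^\circ\subset\m_{g,1}$ have dimension at most $\rho+k_1$, and that $j+2k_1\le e$. If $y\in H^j(\widetilde X)$ satisfies $y\cdot f^*\psi^{3g-2-e}=0$, then $y$ vanishes on $f^{-1}(\m^\circ)$.
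\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k_1=11k+6$, $e=2k+2k_1$ and $m=m_0(k,e)$. Take $c$ large with respect to these numbers, and then take $g$ large. The fibers of $\Jb\to\sU$ have dimension at most $g$ plus a constant depending on $e$, by Lemma \ref{lem:local}(1). So there are admissible sets in $\sW_m$ and $\sW_{2m}$ whose complements, and the preimages of these in $\Jb$, have codimension too large to affect the homology groups used below.

\emph{Reduction to $s\ge r$.} The proof of Lemma \ref{lem:trans} applies equally to $\mathcal G^{r+1}_d$. Over $\sU^\circ\cap\m_{g,1}$ this stack therefore has dimension $3g-2+\rho-(r+s+2)$. Since $r+s$ is large, its image has codimension greater than $k_1$. Off this image, Serre duality identifies $\sgrd$ with the space for $(s-1,r+1)$ in place of $(r,s)$. By Grothendieck--Riemann--Roch the two sets of generators of $R$ differ by an invertible polynomial substitution. We may thus assume $s\ge r$. Then $r(s-1)\ge(g-\rho)/4$ is large. Also, in codimension at most $k$ the ring $R$ involves all of $c_1,\dots,c_{r+1}$, because $r=s$ forces $r>k$.

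\emph{The open set.} From now on $X$ denotes the part over $\sU^\circ$. It is smooth of pure dimension $3g-2+\rho$ by Lemma \ref{lem:trans}. Choose a smooth projective $f\colon\widetilde X\to\mb_{g,1}$ whose restriction over $\sN_{g,1}\cap\sU^\circ$ is proper, surjective and generically finite over $X$. Let $\m^\circ$ consist of the smooth curves in $\sU^\circ$ that have no $\mathfrak g^{r+1}_d$ and over which the fiber of $f$ has dimension at most $\rho+k_1$. Its complement has codimension greater than $k_1$.

\emph{Surjectivity.} Let $x\in W_jH^j(X^\circ)$ with $j\le2k$. Since $X$ is smooth, $x$ extends to a class in $W_jH^j(X)$. Choose a large admissible set $\sW\subset\sW_m$. By Lemma \ref{lem:lef}, the pull-back of $x$ to $X_\sW$ comes from a unique class $w$ on $A_\sW$. Now choose a large admissible set in $\sW_{2m}$ that both projections send into $\sW$. Over it, $q_1^*w$ and $q_2^*w$ both restrict to the pull-back of $x$, so they are equal by Lemma \ref{lem:lef}.

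Apply Lemma \ref{lem:descent} to the coefficients of $w$ as a polynomial in the $c_i$. We find that $w$ comes from a unique $T\in H^j(A)$. The map $H^j(A)\to H^j(X_\sW)$ is an injective morphism of mixed Hodge structures, so $T$ is pure. Thus $y=x-T$ is a pure class on $X$ that vanishes on $X_\sW$. Its pull-back extends to a class $\tilde y$ on $\widetilde X$.

By Lemmas \ref{lem:psi}(1) and \ref{lem:stab}, the class dual to $\psi^{3g-2-e}$ is obtained by sewing a smooth piece into a cycle carried by a compact family $K$ of curves of genus $g-2m$ with discs. After moving $K$ into general position, sewing in the pinched disc instead gives a map $K\to\sW$. Smoothing the pinched disc extends this to a map $K\times[0,t]\to\sU^\circ$, and $K\times\{t\}$ carries the class dual to $\psi^{3g-2-e}$.

The class $y$ vanishes over $K\times\{0\}$. By properness it vanishes over $K\times\{t\}$ for small $t>0$. By proper base change, $f_*(\tilde y\cdot y')$ then vanishes on $K\times\{t\}$ for every $y'\in H^*(\widetilde X)$. Poincar\'e duality gives $\tilde y\cdot f^*\psi^{3g-2-e}=0$, so $\tilde y$ vanishes on $f^{-1}(\m^\circ)$ by Lemma \ref{lem:psi}(2). Pull-back from the smooth stack $X^\circ$ to $f^{-1}(\m^\circ)$ is injective, and hence $x=T$ on $X^\circ$. By Remark \ref{rmk:CM}, this class comes from $R$. The case $j=0$ shows that $X^\circ$ is connected, which proves (1).

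\emph{Injectivity.} Suppose that $T\in R^i$, with $i\le k$, vanishes on $X^\circ$. Put $m'=2k+1$. Choose an admissible $\sW'\subset\sW_{m'}$ that has smooth backbones and avoids the closure of $\m_{g,1}\setminus\m^\circ$. The smooth backbones that must be discarded have codimension greater than $k_1-5m'=k+1$.

Let $X'\subset A'$ be the loci over $\sW'$ where $\sL$ is invertible, with each cusp further equipped with an identification with the germ $y^2=x^5$. Up to homotopy these identifications form a torus bundle, so $H^{2i}(A')\to H^{2i}(X')$ is injective by Lemma \ref{lem:lef}(2). The identifications let us smooth all the curves at once by $y^2=x^5+t$. By Lemma \ref{lem:trans} and the implicit function theorem, any compact cycle in $X'$ deforms to a cycle in $X^\circ$ for small $t\ne0$. The class $T$ is defined throughout this deformation, so it vanishes on $X'$, and therefore on $A'$.

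Sewing the pinched disc into smooth curves factors through the base of the Grassmann bundle $A'$, away from the discarded locus. It is homotopic to sewing in a smooth piece. Remark \ref{rmk:CM} now shows that every coefficient of $T$, as a polynomial in the $c_i$, is zero. This proves (2).

\emph{The formulas.} By (1), the class of $X^\circ$ in $\Gr(r+1,E)$ is the top Chern class of $\sV^\vee\otimes F$, where $F=\pi_*(\sL(\mu p)|_{\mu p})$. For a bundle $G$ write $P_G(x)=\sum_ic_i(G)x^{\operatorname{rk}G-i}$. The push-forward of a symmetric polynomial $h$ from $\Gr(r+1,E)$ is
\[
\frac1{(r+1)!}[x_0^{-1}\dotsm x_r^{-1}]\;h\prod_{i\ne j}(x_i-x_j)\Big/\prod_iP_E(x_i).
\]
Grothendieck--Riemann--Roch for $E-F=R\pi_*\sL$ gives $P_F/P_E=\Xi$, which proves \eqref{eq:push}.

For integers $t_i$, consider the section $a=\sum t_i(z_i-p)$ of the Jacobian over the fiber power. The Poincar\'e class along $a$ is
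\[
\wp=\sum t_i\bigl(c_1(\sL)|_{z_i}-d\Delta_{0i}-d\psi\bigr).
\]
The Fourier transform gives $\epsilon_*e^{\wp}=(-1)^ga^*[0]$ \cite{DM}. Moreover $[0]=\theta^g/g!$ for the symmetric rigidified theta class, and $a^*\theta=-\frac12\langle a,a\rangle$ in terms of the Deligne pairing \cite{DM,Ha}. Since $\langle z_i-p,z_j-p\rangle=\Delta_{ij}-\Delta_{0i}-\Delta_{0j}-\psi$, comparing coefficients of these polynomials in the $t_i$ proves \eqref{eq:wick}.
\end{proof}

\section{Proofs of Lemmas}\label{sec:proofs}

For Lemma \ref{lem:general} we follow a relation along a chain, as in the proofs of the Gieseker--Petri theorem by Eisenbud--Harris \cite{EH} and Jensen--Payne \cite{JP}. Because we allow poles, we need to show that its order cannot stay constant for long. We begin with the calculation at one link.

Let $q\in\C^*$ not be a root of unity, and let $(\alpha:\alpha')\in\Proj^1$. Call a Laurent polynomial $P(x,y)$ \emph{compatible} if it is divisible by $(x-y)^2$ and
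\[
\alpha'P(q,y)=\alpha P(1,y),\qquad \alpha P(x,q)=\alpha'P(x,1).
\]

\begin{lemma}\label{lem:link}
\leavevmode
\begin{enumerate}
\item If the total degrees of the monomials of a compatible $P$ differ by at most one, then $P=0$.
\item Let $(\alpha:\alpha')=(q^a:1)$ for an integer $a$. Let $\phi$ be homogeneous of degree $\sigma\le-2$ and independent of $q$. Suppose that for all but countably many $q$ there is a compatible $P=\phi+\phi'+\phi''$, with $\phi'$ and $\phi''$ homogeneous of degrees $\sigma+1$ and $\sigma+2$. Then $(y/x)^aP$ is symmetric in $x$ and $y$ for every such $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sum P_{nl}x^ny^l$. The polynomial
\[
\widetilde P=\sum(\alpha'q^n-\alpha)(\alpha q^l-\alpha')P_{nl}\,x^ny^l
\]
is divisible by $(1-x)(1-y)$. In case (1) it must be zero. Then $P$ is supported on at most one row and one column, so it is a tensor of rank at most two. A nonzero tensor of rank at most two cannot vanish doubly on the diagonal, because two independent functions have nonzero Wronskian.

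In (2), multiply by $(y/x)^a$ to reduce to $a=0$. Write $[n]=q^n-1$ and $\phi=\sum\phi_nx^ny^l$, where always $l=\sigma-n$. Then
\[
\widetilde P=(1-x)(1-y)\sum[n][l]\phi_nx^ny^l .
\]
No monomial of $\widetilde P$ has a zero exponent. Its top-degree part therefore shows that $\phi_n=0$ if $n=-1$ or $l=-1$. It follows that
\[
P=\sum_{n,l\notin\{0,-1\}}\phi_nv_n(x)v_l(y)+h_1(x)+h_2(y),\qquad
v_n=x^n-\frac{[n]}{[n+1]}x^{n+1},
\]
where each of $v_n,h_1,h_2$ takes the same value at $1$ and $q$. Integrating $\partial_yP(x,x)=0$ from $1$ to $q$ gives
\[
\sum_{n<l,\ n,l\notin\{0,-1\}}(\phi_n-\phi_l)f_n=0,\qquad f_n=\int_1^qv_n\,dv_l .
\]

We claim that the $f_n$ are linearly independent as meromorphic functions of $\log q$. Fix $n$ and put $\nu=-n-1$. Then $\nu\ge2$ and $-\nu<l+1\le\nu$. At $\log q=2\pi i/\nu$ all the $f_{n'}$ with $n'>n$ are regular. If $\sigma=-2$, then $f_n$ has a double pole there, from the term
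\[
\frac{[n][l]}{[n+1][l+1]}\,(l+1)\log q .
\]
If $\sigma<-2$, the value of $[n+1]f_n$ there is
\[
-[n][l]\Bigl(\frac l{\sigma+1}-\frac{l+1}{\sigma+2}\Bigr)=-\frac{[n][l]\,\nu}{(\sigma+1)(\sigma+2)},
\]
which is nonzero unless $l=n+1$. That case concerns only the largest index $n$. For it, $f_n$ tends to $\frac12\int_1^\infty x^{2n}(1-x)^2dx>0$ as $q\to+\infty$. This proves the claim.

Thus $\phi_n=\phi_l$ except possibly for $\{n,l\}=\{0,\sigma\}$. The remaining equality follows from $\sum(n-l)\phi_n=0$. So $\phi$ is symmetric, and (1) applied to $P(x,y)-P(y,x)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:general}]
Choose $q_1,\dots,q_h\in\C$ algebraically independent. Over the field of Puiseux series in $t$, let $C$ be $\Proj^1$ with $t^{-i}$ glued to $q_it^{-i}$ for each $i$, and let $o=0$. If the lemma fails, specialization gives a torsion-free rank-one sheaf $\sF$ on $C$ and a nonzero tensor
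\[
\xi\in V\otimes W,\qquad V=H^0(\sF),\quad W=\Hom(\sF,\omega_C(No)),
\]
that vanishes doubly on the diagonal. The dimensions $n_1,n_2$ of $V,W$ satisfy $n_1n_2\ge h-N$.

We may view $V$ as the space of polynomials $v$ of degree at most $\deg\sF$ with $\alpha_i'v(q_it^{-i})=\alpha_iv(t^{-i})$, for suitable $(\alpha_i:\alpha_i')$. Elements of $W$ are forms with simple poles at these points, subject to the dual conditions on their residues, and with a pole of order at most $N$ at $0$. Their products with elements of $V$ are regular at $\infty$.

For rational $w$, rescale the coordinate by $t^{-w}$ and take leading terms in $t$. We get a space $V_w$ of polynomials of dimension $n_1$, and a nonzero tensor $\xi_w(x,y)\,dy$. Let $S_w^-$ and $S_w^+$ be the sets of orders at $0$ and of degrees in $V_w$. Let $\sigma_w^-$ be the lowest total degree of $\xi_w$ at $0$, and $\sigma_w^+$ its highest total degree at $\infty$. These are the left and right limits of step functions $S$ and $\sigma$ of $w$.

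If $w$ is not one of $1,\dots,h$, then $\xi_w$ is a Laurent polynomial, so $\sigma_w^-\le\sigma_w^+$. At $w=i$ the polynomial $(y-1)(y-q_i)\xi_i$ is compatible, and Lemma \ref{lem:link}(1) gives the same inequality. So $\sigma$ is nondecreasing, and its values at the two ends show that $-N\le\sigma\le-2$.

Choose a basis of $V_w$ with distinct orders and distinct degrees. It shows that the sum $|S|$ of the elements of $S$ is nondecreasing, and that $S$ changes only where $|S|$ jumps. The space $V_i$ contains at most one monomial, so the jump at $w=i$ is at least $n_1-1$. If equality holds, the basis consists of a monomial $x^{a_i}$ and of polynomials whose degree exceeds their order by one. In that case the gluing parameter reduces to $(q_i^{a_i}:1)$, and
\begin{equation}\label{eq:S}
a_i\in S_i^-,\qquad a_i+1\notin S_i^+ .
\end{equation}

Put $a=\dim V/V(-No)$ and $b=N-a$, so that $h^1(\sF)=n_2-b$. The function $|S|$ starts at $\binom{n_1}2+(n_1-a)b$ or more, and ends at $n_1\deg\sF-\binom{n_1}2$ or less. By Riemann--Roch, its total increase exceeds $h(n_1-1)$ by at most
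\[
h-n_1n_2+ab\le N+N^2 .
\]
The left side is therefore nonnegative, so $\xi$ has rank at most $\sqrt{h+N^2}$. Also, there are at most $N^2+2N$ values of $w$ where $\sigma$ jumps or $|S|$ jumps by more than the minimum. Hence some interval free of such values contains at least $h/(N+1)^2-1$ of the integers $1,\dots,h$. Inside it, \eqref{eq:S} gives $a_{i+1}\ne a_i+1$.

On this interval $\sigma$ is constant. Between consecutive integers, $\xi_w$ is therefore one homogeneous polynomial of degree $\sigma$, up to a scalar. We define spaces $\Phi_i$ containing these polynomials. The first is spanned by the monomials of the initial $\xi_w$, so its dimension is at most the rank of $\xi$. Given $\Phi_{i-1}$, let $\Phi_i$ consist of the $y^{-2}\phi''$ for which some $\phi+\phi'+\phi''$ with $\phi\in\Phi_{i-1}$ is compatible for $q_i$ and $(q_i^{a_i}:1)$. Each $\Phi_i$ is nonzero and defined over $\Q(q_1,\dots,q_i)$. By Lemma \ref{lem:link}(1) the dimensions do not increase.

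Suppose $\dim\Phi_i=\dim\Phi_{i-1}$. Then every $\phi\in\Phi_{i-1}$ extends to a compatible polynomial. Since $q_i$ is transcendental over the field of definition of $\Phi_{i-1}$, the same holds with $q_i$ replaced by almost any $q$. By Lemma \ref{lem:link}(2), the $x$-exponents of an element of $\Phi_{i-1}$ are symmetric about $a_i+\sigma/2$, and those of an element of $\Phi_i$ are symmetric about $a_i+1+\sigma/2$.

If this happened at both $i$ and $i+1$, we would get $a_{i+1}=a_i+1$. So the dimension drops at least once in every two steps, and
\[
\frac h{(N+1)^2}-1\le2\sqrt{h+N^2}.
\]
This is false for large $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:codim}]
If the lemma fails, there is a subvariety $Z\subset\m_{g,N}$ of codimension at most $c+N$ whose general member has an $N$-relation with $D$ supported at the marked points. By Keel's theorem, $\psi^{\dim Z}\cdot\overline Z>0$.

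Apply Lemmas \ref{lem:psi}(1) and \ref{lem:stab}, whose proofs do not use the present lemma, with $e=c+N$. They represent $\psi^{\dim Z}$ by sewing a fixed piece into curves of some genus $h$ that depends only on $c$ and $N$. In $\mb_{g,N}$, sewing is homotopic to attaching a fixed general pointed curve $(C,o)$ of genus $g-h$ by a node. So $\overline Z$ contains a curve having $C$ as a tail, with no marked point on $C$.

Take an arc in $\overline Z$ through this curve, with general generic point. Extend $L_1$ and $L_2$ over a regular model, restrict them to $C$, and twist at $o$ so that their degrees are the original ones. The limit on $C$ of a section of $L_i$ is regular away from $o$ and has at most $\deg L_i$ zeros there, so it is regular at $o$ too. The product of the two limit bundles is $K_C((N+2h)o)$. The limit of $\xi$, scaled to be nonzero, is thus an $(N+2h)$-relation. For large $g$ this contradicts Lemma \ref{lem:general}.
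\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
(1) Since $\mu\gg0$, the sheaf $\sT$ is the first direct image of $\sL$ on the complement of $p$. This complement maps properly to an affine curve, contracting the components other than the core. So $\sT$ can be computed on any neighborhood of those components. The germ of $(C,\sL)$ along them has a finite-dimensional versal deformation, given by plumbing, and $J'$ is locally smooth over it. The Fitting ideal is pulled back from this deformation space, and functorial principalization commutes with smooth morphisms, algebraic or analytic.

Now suppose that two families are identified near these components. After adding plumbing parameters to the base, both pull-backs of $\Jb$ become the principalization of one and the same ideal. This gives the canonical lift.

(2) No nonzero section of $\sL(\mu p)$ vanishes on the core. Indeed, such a section would embed $\omega|_Y$ in $\sF$ for a subcurve $Y$, and $\chi(\omega|_Y)>0$ contradicts semistability.

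Represent $R\pi_*\sL(\mu p)$ by a two-term complex of bundles. On $\Jb$ its ideal of maximal minors is invertible, so the image of its differential is locally free. This gives an exact sequence
\[
0\to E_b\to H^0(C,\sL(\mu p))\to\Tor_1(\sT,\C_b)\to0 .
\]
The last map is the base change map, which factors through restriction to a neighborhood of $\Sigma$. The conditions for a section of $L_0(\mu p)$ to come from $C$ are also local along $\Sigma$. This proves (2).

(3) Choose an arc through $b$ whose generic curve is smooth. The limit of the coordinate rings of the punctured curves is a subalgebra of $\sO(C_0\setminus p)$, of codimension $g-g(C_0)$ by Riemann--Roch. Its conductor is the ideal of a divisor $D$ of degree at most $2(g-g(C_0))$. The union of the $E_b$ over all $\mu$ is a module over this subalgebra. Take $L'$ to be the subsheaf of $L_0$ that it generates away from $p$.
\end{proof}

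\begin{proof}[Proof of Lemma \ref{lem:trans}]
Consider the first-order deformations that reglue the curve and the sheaf at a smooth point $z=0$ of the core by the operator $z^{-1}(a+b\,\partial_z)$. By Lemma \ref{lem:local} they lift to $\Jb$, are tangent to the strata, and leave $U_b$ and the $U_i$ fixed. It suffices to show that the differential of the section is surjective on the span of these vectors and the tangent space of the Grassmannian.

Let $W$ be the dual of the cokernel of the map to $\sL(\mu p)|_{\mu p}$ from the sections satisfying all the local conditions. Then $\dim W\ge s$. A covector that kills the Grassmannian directions is a tensor $\xi=\sum v_i\otimes u_i\in V\otimes W$. Take $L'$ and $D$ from Lemma \ref{lem:local}(3), adding $4\sum p_i$ to $D$ in the case of a backbone. Then $\deg D\le2(e+c)$, and by Serre duality
\[
V\subset H^0(L'),\qquad W\subset H^0(K_{C_0}\otimes L'^{-1}(D)).
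\]
By the residue theorem, the value of $\xi$ on the deformation above is $\pm\sum(av_i+bv_i')u_i$ at $z=0$. If all these values vanish, then $\xi$ vanishes doubly on the diagonal. Since $(r+1)s=g-\rho\ge g(C_0)-N$ and $C_0$ has no $N$-relation, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lef}]
Let $\widetilde Q$ be the small resolution of $Q$ given by choosing a line in $U\cap\langle z^2,z^3\rangle$. The complement of $Q^\circ$ in $\widetilde Q$ consists of two smooth surfaces, on which the line is $\langle z^3\rangle$ or $U\subset(z)$, respectively. They meet transversally along $\ell$.

Let each $Q_i$ be $\widetilde Q$, one of these surfaces, $\ell$, or $\mathrm{pt}$. Over the backbones, let $Y\subset B$ be the analogue of $X\subset A$ with $U_i$ ranging over $Q_i$. We claim that
\begin{equation}\label{eq:level}
H^j(B,Y)=0\quad\text{for}\quad j\le\min\Bigl(2k+1,\ \sum_i(\dim Q_i-2)-c_0\Bigr),
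\end{equation}
where $c_0$ depends only on $k$ and $e$, and $c_0=0$ for smooth backbones.

The claim implies the lemma. By Lemma \ref{lem:trans} we may use Gysin sequences for pairs, one factor at a time. In passing from a smooth space to the complement of a normal crossing divisor, a stratum of codimension $a$ enters with a shift of $a$ degrees. So a factor $Q^\circ$ contributes at least $\min(1,0+1,-1+2)=1$ to the sum in \eqref{eq:level}. Likewise $\ell^\circ$ contributes at least $-1$, and $\mathrm{pt}$ contributes $-2$. The three cells of $I$ have codimensions $0,1,2$, and so enter with shifts $0,2,4$. Hence each factor $I$ contributes at least $1$, and we may take $m_0=2k+1+c_0$.

To prove the claim we may discard the backbones with $\delta>k+1$, because by transversality they have codimension greater than $k+1$ in both $B$ and $Y$. By proper base change we may then fix the backbone. We must show that $H^j_c(B\setminus Y)=0$ in the stated range.

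Decompose the fiber of $\Jb$ according to the discrete type of $\sL$. Each piece maps to a component $J$ of $\Pic C_0$. Only finitely many germs of discrete types occur, independently of $g$ and $m$. By Lemma \ref{lem:local}(3), $U_b$ is therefore defined by jets of bounded order. It gives a map $\varphi$ from the piece to a Grassmann bundle $G\to J$, whose fibers have bounded dimension $\tau$.

Twisting by divisors away from $\Sigma$ shows that $\varphi$ is locally trivial over $J$. So each sheaf $\mathcal K=R^a\varphi_!\Q$ is locally pulled back from the fiber of $G$. Let $E_0\supset E$ be the Picard bundle of $C_0$ on $J$. Replacing $\Gr(r+1,E)$ by $\Gr(r+1,E_0)$ changes nothing in low degree. It is thus enough to treat $H^j_c(B'\setminus Y',\mathcal K)$, where
\[
B'=\Gr(r+1,E_0)\times_JG\times_JQ_1\times_J\dots\times_JQ_m .
\]
Here $Y'$ is the zero locus of $\sV\to F/U$. The bundle $F$ records the polar part at $p$ and the jets at the special points, and $U=U_b\oplus\bigoplus U_i$. Put $n=r+1$ and $f=\operatorname{rk}F/U$, so that $s=n+f-\operatorname{rk}E_0$.

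We now adapt the construction of Fulton and Lazarsfeld \cite{FL}. Let $\mathrm{ev}\colon E_0\to F$ be evaluation. The bundle $E_0^\vee$ is ample \cite{FL}, and $F$ is an iterated extension of algebraically trivial line bundles. Hence
\[
Z=\{\phi\in\Hom(F,E_0):\operatorname{tr}(\phi\circ\mathrm{ev})=1\}
\]
is affine. Let $\sA\subset B'\times_JZ$ be defined by $\phi(U)=0$ and $\phi(F)\subset V$. It is proper over $Z$, and it is an $\Aff^{nf-1}$-bundle over $B'\setminus Y'$.

Consider the part of $\sA\times_Z\sA$ where $\dim(V\cap V')=a$ and $\dim(U_i+U_i')=2+t_i$. Necessarily $1\le a\le n$. Let $\dim Q_i+d_i$ be the dimension of the corresponding set of pairs in $Q_i$. Counting $V'$, the planes and $\phi$, we find that the dimension of this part exceeds $\dim\sA$ by at most
\[
\tau-(n-a)(s-a)+\sum_i(d_i-at_i).
\]
For $t_i=0,1,2$ we have $d_i\le0,2,3$, respectively. The middle bound holds because two general planes of $Q$ are complementary. So $d_i-at_i\le0$ if $a\ge2$, and $d_i-at_i\le1$ if $a=1$. The hypotheses $s\ge r$ and $m\le r(s-1)$ now give
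\[
\dim\sA\times_Z\sA\le\dim\sA+\tau .
\]

Consequently the $b$-th direct image on $Z$ of any constructible sheaf on $\sA$ has support of dimension at most $\dim\sA+\tau-b$. By Artin vanishing, such a sheaf has no cohomology above degree $\dim\sA+\tau$. On $\sA$, the sheaf $\mathcal K$ is locally a smooth pull-back from a variety of dimension $\tau$, so its Verdier dual lies in degrees at most $-2(\dim\sA-\tau)$. Hence $H^j_c(\sA,\mathcal K)=0$ for $j<\dim\sA-3\tau$.

It follows that $H^j_c(B'\setminus Y',\mathcal K)=0$ for
\[
j\le\dim B'-nf-3\tau=\rho+\sum_i(\dim Q_i-2)-\bigl(g-2m-g(C_0)\bigr)-2\tau .
\]
The last two terms are bounded in terms of $k$ and $e$, and they vanish for smooth backbones. This proves \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Smoothing the pinched disc is a homotopy, so we may assume that the piece is smooth. Sewing does not alter the deformations of the germ along $\Sigma$. It therefore preserves the strata and identifies their normal slices. For $\Jb$ this uses Lemma \ref{lem:local}(1). By the Gysin sequences it is enough to compare corresponding strata of codimension at most $j+1$. On these, $C_0$ has genus at least $h-e-j-1$.

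Label the special points of $C_0$, which is harmless with rational coefficients. A stratum of $\sN_{g,n}$ becomes the product of a moduli space of smooth pointed cores with a factor that sewing does not affect. So the assertion is Harer stability with punctures \cite[Section 1]{Wa}.

By Lemma \ref{lem:local}(1), a stratum of $\Jb$ is a fiber bundle over the universal Picard variety of the pointed cores, with fiber independent of the genus. It is associated with the bundle of local coordinates and trivializations at the special points, whose group is homotopy equivalent to a torus. The total space of this last bundle has the homotopy type of the space in Remark \ref{rmk:CM}, and the disc adds one boundary circle. The assertion follows from that remark and the Serre spectral sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Let $\mathcal S$ be the space $\Jb$ in genus $g-2m$ with a disc, and let $\sigma\colon\mathcal S\to\Jb_{\sW_m}$ sew in the pinched disc. By Lemma \ref{lem:stab}, the composite $\mathcal S\to\Jb$ is an isomorphism on $H^j$. This gives uniqueness. It also lets us subtract a class on $\Jb$ and assume $\sigma^*w=0$.

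Let $\mathcal S'$ be the space $\Jb_{\sW_m}$ in genus $g-2m$ with a disc. Sewing in the pinched disc, with its cusps numbered last, gives $\sigma'\colon\mathcal S'\to\Jb_{\sW_{2m}}$. The map $q_2\sigma'$ factors through $\sigma$, so
\[
(q_1\sigma')^*w=(q_2\sigma')^*w=0 .
\]
On the other hand, $q_1\sigma'$ is a map of $I^m$-bundles covering a sewing map of backbones. It is an isomorphism on $H^j$ by Lemma \ref{lem:stab}, so $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
(1) The complement of $\sN_{g,n}$ is the union of the images of gluing maps whose marked vertex has genus $g-a$ with $a>e$. Such a vertex has at most $n+2a$ special points. So $\psi$ is pulled back from a space of dimension at most $3g-3+n-a$, and $\psi^{3g-3+n-i}$ vanishes on the source of the gluing map. By \cite[Proposition 8.2.7]{De} it vanishes on the complement itself. It therefore comes from the compactly supported cohomology of $\sN_{g,n}$.

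(2) The assertion can be checked in $\ell$-adic cohomology after spreading out and reducing modulo a general prime. There Keel's theorem gives a birational morphism from the coarse space of $\mb_{g,1}$ to a projective variety $M'$, on which $\psi$ is ample. It is an isomorphism over the image of $\m_{g,1}$.

By the decomposition theorem \cite{BBD}, the direct image of $\Q_\ell[3g-2]$ from $\widetilde X$ to $M'$ is $\bigoplus P_i[-i]$, with each $P_i$ a pure perverse sheaf. Thus
\[
H^j(\widetilde X)=\bigoplus_iH^{j-i-(3g-2)}(M',P_i).
\]
The bound on the fibers and Verdier duality show that $P_i$ vanishes over $\m^\circ$ when $i<-2k_1$. When $i\ge-2k_1$ we have $3g-2-e\le3g-2+i-j$, so multiplication by $\psi^{3g-2-e}$ is injective on the $i$-th summand by hard Lefschetz \cite{BBD}. Hence $y$ lies in the summands with $i<-2k_1$, and it vanishes over $\m^\circ$.
\end{proof}

\begin{thebibliography}{99}

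\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem{BMP} Y. Bae, S. Molcho and A. Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{CM} R. Cohen and I. Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, Proc. Sympos. Pure Math. \textbf{80} (2009).

\bibitem{Deb} O. Debarre, \emph{Th\'eor\`emes de Lefschetz pour les lieux de d\'eg\'en\'erescence}, Bull. Soc. Math. France \textbf{128} (2000).

\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

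\bibitem{DP} A. Deopurkar and A. Patel, \emph{The Picard rank conjecture for the Hurwitz spaces of degree up to five}, Algebra Number Theory \textbf{9} (2015).

\bibitem{ERW} J. Ebert and O. Randal-Williams, \emph{Stable cohomology of the universal Picard varieties and the extended mapping class group}, Doc. Math. \textbf{17} (2012).

\bibitem{EH} D. Eisenbud and J. Harris, \emph{A simpler proof of the Gieseker--Petri theorem on special divisors}, Invent. Math. \textbf{74} (1983).

\bibitem{Es} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{FGS} B. Fantechi, L. G\"ottsche and D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981).

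\bibitem{Ha} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, vol. I, 2013.

\bibitem{JP} D. Jensen and S. Payne, \emph{Tropical independence I: Shapes of divisors and a proof of the Gieseker--Petri theorem}, Algebra Number Theory \textbf{8} (2014).

\bibitem{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999).

\bibitem{Kh} D. Khosla, \emph{Moduli spaces of curves with linear series and the slope conjecture}, arXiv preprint, August 2006.

\bibitem{Kh2} D. Khosla, \emph{Tautological classes on moduli spaces of curves with linear series and a push-forward formula when $\rho=0$}, arXiv:0704.1340.

\bibitem{LL} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, preprint, 2025.

\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007).

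\bibitem{Mu} S. Mullane, \emph{The Hurwitz space Picard rank conjecture for $d>g-1$}, arXiv:2009.10063.

\bibitem{PRZ} N. Pagani, A. Ricolfi and J. van Zelm, \emph{Pullbacks of universal Brill--Noether classes via Abel--Jacobi morphisms}, arXiv:1809.10668.

\bibitem{Wa} N. Wahl, \emph{Homological stability for mapping class groups of surfaces}, arXiv:1006.4476.

\bibitem{Wen} H. Wen, \emph{The rational Picard group of simple Hurwitz spaces}, arXiv:2611.37988.

\bibitem{Wl} J. W\l odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008.

\end{thebibliography}

\end{document}
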